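\documentclass[reqno,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}{Conjecture}
\renewcommand{\theconj}{\Alph{conj}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Sy}{\mathscr S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\eps}{\epsilon}
\newcommand{\Div}{\operatorname{div}}

\title{Optimal comparison inequalities for Dirichlet-to-Neumann maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the optimal bound, in terms of the inradius, for the difference of the Dirichlet-to-Neumann maps of a convex domain at two Helmholtz parameters. It implies that these maps are Lipschitz in $\sqrt{-\Lambda}$, with best constant $1.19967\ldots$, which improves the H\"older estimate of Grebenkov, Levitin, Perfekt and Polterovich. We also answer their question about simply connected planar domains: both conjectured eigenvalue inequalities fail there, by an arbitrarily large amount. Finally, we show that the conjecture for analytic eigenvalue branches fails for convex domains in every dimension $d\ge3$.
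\end{abstract}

{\small\tableofcontents}

\section{Introduction}
\subsection{Statement of the problems}

Throughout, $\Omega\subset\R^d$, $d\ge2$, is a bounded Lipschitz domain, functions are real-valued, and $\|u\|_\partial$ is the norm in $L^2(\partial\Omega)$. Put
\[
\fa_\Lambda[W]:=\int_\Omega\left(|\nabla W|^2-\Lambda W^2\right),\qquad W\in H^1(\Omega).
\]
Suppose that $\Lambda$ is smaller than the first Dirichlet eigenvalue $\lambda_1^{\rm Dir}(\Omega)$. Among the functions with a given trace $u\in H^{1/2}(\partial\Omega)$, the form $\fa_\Lambda$ is minimised by the solution $U=\E_\Lambda u$ of $-\Delta U=\Lambda U$. The minimum $\fd_\Lambda[u]$ is the quadratic form of the \emph{Dirichlet-to-Neumann map} $\D_\Lambda u=\partial_n\E_\Lambda u$. We write $\sigma_1^{(\Lambda)}\le\sigma_2^{(\Lambda)}\le\dots$ for the eigenvalues of $\D_\Lambda$. They can also be arranged into real-analytic \emph{branches} $\sigma^{(\Lambda)}$, which may cross each other.

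The following two conjectures are recorded in \cite[\S1.1]{GLPP}.

\begin{conj}\label{A}
Every analytic branch satisfies $\sigma^{(\Lambda)}-\sigma^{(0)}\le\sqrt{-\Lambda}$ for $\Lambda\le0$.
\end{conj}

\begin{conj}\label{B}
For every $k$, one has $\sigma_k^{(\Lambda)}-\sigma_k^{(0)}\le\sqrt{-\Lambda}$ for $\Lambda\le0$.
\end{conj}

On any given domain the first implies the second, as one sees by following the branches that start at $\sigma_1^{(0)},\dots,\sigma_k^{(0)}$.

The main theorem of Grebenkov, Levitin, Perfekt and Polterovich \cite{GLPP} says that, for convex $\Omega$,
\begin{equation}\label{eq:old}
0\le\D_{\Lambda_1}-\D_{\Lambda_2}\le\sqrt{\Lambda_2-\Lambda_1}\,I,\qquad\Lambda_1\le\Lambda_2\le0,
\end{equation}
in the sense of forms. They prove the same for \emph{weakly mean-convex} domains, that is, $C^2$ domains whose mean curvature $\mathcal H$ (the sum of the principal curvatures) is non-negative. Conjecture~\ref{B} thus holds in these classes. They also disprove Conjecture~\ref{A} for some annuli and Conjecture~\ref{B} for disks with many holes.

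Three questions remain. What is the best bound in \eqref{eq:old}? Do the conjectures hold for simply connected planar domains, as asked in \cite[\S1.2]{GLPP}? Does Conjecture~\ref{A} hold for convex domains? We answer the first two completely, and the third for $d\ge3$.

\subsection{Statements of the main results}

For $r\ge0$ and $\Lambda<\pi^2/(4r^2)$, let
\[
T_\Lambda(r):=\sqrt{-\Lambda}\,\tanh\left(r\sqrt{-\Lambda}\right),
\]
which means $-\sqrt\Lambda\tan(r\sqrt\Lambda)$ if $\Lambda>0$. This is the lowest Dirichlet-to-Neumann eigenvalue of the interval $(-r,r)$. Set
\[
\Phi_R(\Lambda_1,\Lambda_2):=\max_{0\le r\le R}\left(T_{\Lambda_1}(r)-T_{\Lambda_2}(r)\right).
\]

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^d$ be a bounded convex or weakly mean-convex domain with inradius at most $R$, and let $\Lambda_1<\Lambda_2<\pi^2/(4R^2)$. Then $\Lambda_2<\lambda_1^{\rm Dir}(\Omega)$, and
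\begin{equation}\label{eq:main}
0\le\D_{\Lambda_1}-\D_{\Lambda_2}\le\Phi_R(\Lambda_1,\Lambda_2)\,I
\end{equation}
in the sense of forms. Hence
\begin{equation}\label{eq:maineig}
0\le\sigma_k^{(\Lambda_1)}-\sigma_k^{(\Lambda_2)}\le\Phi_R(\Lambda_1,\Lambda_2),\qquad k\in\mathbb N.
\end{equation}
For every choice of $d,R,\Lambda_1,\Lambda_2$, the constant in \eqref{eq:main} and \eqref{eq:maineig} is the best possible in the class of convex domains.
\end{theorem}

The range of parameters is also maximal, because $\Phi_R\to\infty$ as $\Lambda_2\uparrow\pi^2/(4R^2)$.

Let $\varkappa=1.19967\ldots$ be the positive root of $\varkappa\tanh\varkappa=1$.

\begin{corollary}\label{cor:lip}
Let $\Omega$ be as in Theorem~\ref{thm:main}, let $\Lambda_1<\Lambda_2\le0$, and put $s=\Lambda_2-\Lambda_1$. Then
\begin{equation}\label{eq:lip}
\left\|\D_{\Lambda_1}-\D_{\Lambda_2}\right\|\le\min\left\{\sqrt s\,\tanh\left(R\sqrt s\right),\ \varkappa\left(\sqrt{-\Lambda_1}-\sqrt{-\Lambda_2}\right)\right\},
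\end{equation}
and $\varkappa$ cannot be replaced by a smaller number. Every analytic branch satisfies
\begin{equation}\label{eq:branch}
\sigma^{(\Lambda)}-\sigma^{(0)}\le\varkappa\sqrt{-\Lambda},\qquad\Lambda\le0.
\end{equation}
\end{corollary}

The first term in \eqref{eq:lip} is always smaller than the bound in \eqref{eq:old}. The second has a different order: it is linear in $s$ near the diagonal $\Lambda_1=\Lambda_2<0$, and for fixed $s$ it tends to zero as $\Lambda_2\to-\infty$. Being a Lipschitz bound, it also survives eigenvalue crossings, which is why it yields \eqref{eq:branch}.

\begin{remark}
Two limiting cases of Theorem~\ref{thm:main} were known. For $k=1$ and $\Lambda_1\Lambda_2=0$, inequality \eqref{eq:maineig} is a restatement of Savo's bound for the first Robin eigenvalue \cite{Savo}. Letting $\Lambda_1\to\Lambda_2=0$ in \eqref{eq:main} gives $\|\E_0u\|_{L^2(\Omega)}^2\le R\|u\|_\partial^2$, which is due to Raulot and Savo \cite{RS}.
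\end{remark}

For simply connected planar domains there is no uniform comparison of any kind.

\begin{theorem}\label{thm:sc}
Let $\Lambda_1<\Lambda_2\le0$ and $M>0$. There exist a smooth simply connected subdomain of the unit disk and an index $k$ such that
\[
\sigma_k^{(\Lambda_1)}-\sigma_k^{(\Lambda_2)}>M.
\]
In particular, Conjectures~\ref{A} and \ref{B} are false for smooth simply connected planar domains, and remain false if $\sqrt{-\Lambda}$ is multiplied by any constant.
\end{theorem}

Our last theorem shows that the factor $\varkappa$ in \eqref{eq:branch} cannot be replaced by one.

\begin{theorem}\label{thm:cvx}
For every $d\ge3$, Conjecture~\ref{A} fails for some bounded convex domain in $\R^d$. For $d=3$ the domain can be taken smooth, with positive principal curvatures.
\end{theorem}

\begin{remark}
We do not know whether Conjecture~\ref{A} holds for \emph{planar convex} domains; there we only prove \eqref{eq:branch}. For $d\ge3$, the best constant in \eqref{eq:branch} lies in $(1,\varkappa]$, and we do not determine it.
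\end{remark}

\subsection{Organisation of the paper}

Standard tools are collected in \S\ref{sec:prel}. Theorem~\ref{thm:main} and Corollary~\ref{cor:lip} are proved in \S\ref{sec:main}, and Theorems~\ref{thm:sc} and \ref{thm:cvx} in \S\ref{sec:counter}. In \S\ref{sec:ext} we obtain a Lipschitz bound, with a domain-dependent constant, for all Lipschitz domains.

\section{Preliminaries}\label{sec:prel}
\subsection{Variational principles and continuity}

We bound eigenvalues in the usual way. If $\fa_\Lambda[W]\le\sigma\|W\|_\partial^2$ on a $k$-dimensional subspace of $H^1(\Omega)$, then $\sigma_k^{(\Lambda)}\le\sigma$. If the opposite inequality holds on a subspace of codimension at most $k-1$, then $\sigma_k^{(\Lambda)}\ge\sigma$. The same applies within a symmetry class. By an \emph{eigenfunction} we mean a non-zero solution of $-\Delta U=\Lambda U$ with $\partial_nU=\sigma U$.

On an interval, the substitution $f=\cosh(z\sqrt{-\Lambda})\,g$ gives
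\begin{equation}\label{eq:1d}
\int_{-r}^r\left(f'^2-\Lambda f^2\right)dz\ge T_\Lambda(r)\left(f(r)^2+f(-r)^2\right).
\end{equation}
If $f$ is odd and $\Lambda=-p^2\le0$, then $T_\Lambda(r)$ may be replaced by $p\coth(pr)\ge\max\{p,1/r\}$.

\begin{lemma}\label{lem:cont}
Let $\Psi_n:\overline\Omega\to\overline{\Omega_n}$ be uniformly bi-Lipschitz homeomorphisms. Suppose that $D\Psi_n\to I$ a.e.\ in $\Omega$, and that the surface Jacobians tend to $1$ a.e.\ on $\partial\Omega$. Then $\sigma_k^{(\Lambda)}(\Omega_n)\to\sigma_k^{(\Lambda)}(\Omega)$, locally uniformly in $\Lambda\le0$. The same holds in any symmetry class respected by the $\Psi_n$.
\end{lemma}

\begin{proof}
Pull the forms back to $\Omega$. Their coefficients are uniformly bounded, uniformly elliptic, and converge a.e. The upper limit is controlled by testing with the first $k$ eigenfunctions of $\Omega$. For the lower limit, take the first $k$ eigenfunctions of $\Omega_n$, orthonormal on the boundary. A subsequence converges weakly in $H^1(\Omega)$ and strongly in $L^2(\partial\Omega)$, and the energy is lower semicontinuous. Uniformity follows from monotonicity and continuity in $\Lambda$.
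\end{proof}

The lemma covers the rounding of corners of a piecewise smooth planar Lipschitz domain. By means of radial maps, it also covers Hausdorff convergence of convex domains.

\subsection{The distance function}

Let $\rho(x)=\operatorname{dist}(x,\partial\Omega)$. Then $|\nabla\rho|=1$ a.e., so the level sets of $\rho$ have measure zero. If $\Omega$ is convex or weakly mean-convex, then $\mu:=-\Delta\rho$ is a finite non-negative measure, and $\int_\Omega\varphi\,d\mu=\int_\Omega\nabla\rho\cdot\nabla\varphi+\int_{\partial\Omega}\varphi$ for Lipschitz $\varphi$; see \cite[\S\S3.1, 3.3]{GLPP}. Therefore
\begin{equation}\label{eq:rho}
-\int_\Omega\nabla\rho\cdot\nabla\varphi\le\int_{\partial\Omega}\varphi\qquad\text{for all Lipschitz }\varphi\ge0.
\end{equation}

\section{Proofs of main results}\label{sec:main}
\subsection{The main idea}

In \cite{GLPP}, inequality \eqref{eq:old} is obtained by multiplying a test function by $e^{-\sqrt s\rho}$, where $s=\Lambda_2-\Lambda_1$. We keep the idea of a multiplier depending on $\rho$. Ours is the quotient of the two even solutions in a slab, continued by a constant beyond the middle of the slab. The width of the slab is the one that maximises $T_{\Lambda_1}-T_{\Lambda_2}$, and this choice gives every error term the right sign.

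Let $c_\Lambda(t)=\cosh(t\sqrt{-\Lambda})$. Then
\begin{equation}\label{eq:ric}
T_\Lambda=c_\Lambda'/c_\Lambda,\qquad T_\Lambda'=-\Lambda-T_\Lambda^2=-\Lambda/c_\Lambda^2 .
\end{equation}
Fix $r>0$ and $\Lambda<\pi^2/(4r^2)$, and put $a=T_\Lambda(r-\rho)$ on $\{\rho<r\}$. By \eqref{eq:ric}, $\nabla\rho\cdot\nabla a=\Lambda+a^2$. Hence, for Lipschitz $U$,
\begin{equation}\label{eq:square}
|\nabla U|^2-\Lambda U^2=|\nabla U+aU\nabla\rho|^2-\nabla\rho\cdot\nabla(aU^2)\qquad\text{a.e. in }\{\rho<r\}.
\end{equation}

Take $r=R$, $0<\Lambda<\pi^2/(4R^2)$ and $U\in C_c^\infty(\Omega)$. Then $a\le0$, and \eqref{eq:rho} with $\varphi=-aU^2$ gives $\fa_\Lambda[U]\ge0$. This recovers the classical bound $\lambda_1^{\rm Dir}(\Omega)\ge\pi^2/(4R^2)$, which goes back to Hersch \cite{Hersch}.

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:lip}}

\begin{proof}[Proof of \eqref{eq:main} and \eqref{eq:maineig}]
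The lower bounds follow from $\fa_{\Lambda_2}\le\fa_{\Lambda_1}$. Write $c_j=c_{\Lambda_j}$, $T_j=T_{\Lambda_j}$, $\delta=T_1-T_2$ and $s=\Lambda_2-\Lambda_1$. By \eqref{eq:ric},
\begin{equation}\label{eq:delta}
\delta'=s-(T_1+T_2)\delta,\qquad\delta(0)=0,
\end{equation}
so $\delta>0$ on $(0,R]$. Let $r\in(0,R]$ be a maximum point of $\delta$, and put $m_j=-\Lambda_j/c_j(r)^2$. Since $\delta'(r)=m_1-m_2$, we have
\begin{equation}\label{eq:m}
m_1\ge m_2,\qquad\text{with equality if }r<R.
\end{equation}
For $0\le t\le r$ define
\[
w(t)=\frac{c_1(t)\,c_2(r)}{c_2(t)\,c_1(r)},\qquad g(t)=w(t)^2\,T_1(t)-T_2(t).
\]
Then $w'=\delta w$ and $w(r)=1$, so $0<w\le1$. Also $g(0)=0$ and $g(r)=\delta(r)=\Phi_R(\Lambda_1,\Lambda_2)$.

We claim that $g\ge0$. If $\Lambda_1\ge0$, then $T_1\le0$ and $w^2T_1\ge T_1\ge T_2$. If $\Lambda_1<0\le\Lambda_2$, then $T_1\ge0\ge T_2$. In the remaining case $\Lambda_j=-q_j^2$ with $q_1>q_2>0$, and
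\[
g(t)=\frac{c_2(r)^2}{c_2(t)^2}\left(m_1\frac{\sinh2q_1t}{2q_1}-m_2\frac{\sinh2q_2t}{2q_2}\right).
\]
This is non-negative because $m_1\ge m_2>0$ and $x\mapsto\sinh x/x$ is increasing.

Now regard $w$, $g$ and $a_j:=T_j$ as Lipschitz functions on $\Omega$, by evaluating them at $t=(r-\rho)_+$. Let $U$ be Lipschitz and put $V=wU$, so that $V=U$ on $\partial\Omega$. Since $\nabla w=-(a_1-a_2)w\nabla\rho$,
\[
\nabla V+a_1V\nabla\rho=w\left(\nabla U+a_2U\nabla\rho\right).
\]
Apply \eqref{eq:square} to $(V,\Lambda_1)$ and to $(U,\Lambda_2)$, and subtract. On $\{\rho<r\}$ we obtain
\begin{equation}\label{eq:key}
\left(|\nabla V|^2-\Lambda_1V^2\right)-\left(|\nabla U|^2-\Lambda_2U^2\right)
=-(1-w^2)\,|\nabla U+a_2U\nabla\rho|^2-\nabla\rho\cdot\nabla(gU^2).
\end{equation}
The set $\{\rho>r\}$ can be non-empty only if $r<R$. On that set $a_2=g=0$, and $w=c_2(r)/c_1(r)$ is constant, with $\Lambda_1w^2=\Lambda_2$ by \eqref{eq:m}. So \eqref{eq:key} holds there too.

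Integrating \eqref{eq:key} and using \eqref{eq:rho} with $\varphi=gU^2$, we find
\[
\fa_{\Lambda_1}[wU]\le\fa_{\Lambda_2}[U]+\Phi_R(\Lambda_1,\Lambda_2)\|U\|_\partial^2 .
\]
By density this holds for all $U\in H^1(\Omega)$. Taking $U=\E_{\Lambda_2}u$ and using $\fd_{\Lambda_1}[u]\le\fa_{\Lambda_1}[wU]$ proves \eqref{eq:main}. The min--max principle gives \eqref{eq:maineig}.
\end{proof}

\begin{proof}[Proof of optimality]
With $r$ as above, let $\Omega_L=(-L,L)^{d-1}\times(-r,r)$ for $L\in\mathbb N$, and let $k_L=\lfloor L^{d-3/2}\rfloor$. It suffices to show that $\sigma_{k_L}^{(\Lambda)}(\Omega_L)\to T_\Lambda(r)$ for $\Lambda\in\{\Lambda_1,\Lambda_2\}$.

For the upper bound, test with $\phi(x')c_\Lambda(x_d)$, where $\phi$ lies in the span of the first $k_L$ Dirichlet eigenfunctions of $(-L,L)^{d-1}$. The corresponding eigenvalues are $o(1)$, because $k_L=o(L^{d-1})$. So the Rayleigh quotient is at most $T_\Lambda(r)+o(1)$.

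For the lower bound, cut $\Omega_L$ into $(-L+1,L-1)^{d-1}\times(-r,r)$ and $O(L^{d-2})$ columns with unit base. Split the form $\fa_\Lambda[W]-T_\Lambda(r)\|W\|_\partial^2$ accordingly. The central part is non-negative by \eqref{eq:1d}. The part belonging to each column is non-negative on a subspace of bounded codimension. Since $L^{d-2}=o(k_L)$, we get $\sigma_{k_L}^{(\Lambda)}(\Omega_L)\ge T_\Lambda(r)$ for large $L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lip}]
Here $T_2\ge0$, so \eqref{eq:delta} gives $\delta'\le s-\delta^2$. Hence $\delta(r)\le\sqrt s\tanh(r\sqrt s)$. Next,
\[
\frac{\partial}{\partial q}\left(q\tanh qr\right)=\tanh x+\frac{x}{\cosh^2x},\qquad x=qr.
\]
The derivative of the right-hand side is $2(1-x\tanh x)/\cosh^2x$. Its maximum is therefore attained at $x=\varkappa$, and equals $\varkappa$. This proves \eqref{eq:lip}. The constant is sharp by Theorem~\ref{thm:main}: take $\Lambda_1\to\Lambda_2=-\varkappa^2/R^2$.

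The ordered eigenvalues are thus $\varkappa$-Lipschitz functions of $\sqrt{-\Lambda}$. An analytic branch is continuous and agrees piecewise with ordered eigenvalues, so it has the same property.
\end{proof}

\section{Counterexamples}\label{sec:counter}
\subsection{Proof of Theorem~\ref{thm:sc}}

We first show that a large difference of forms can be converted into a large difference of eigenvalues, without changing the topology. We attach many small rooms to the boundary by thin passages. Each room creates one low eigenvalue, and above these eigenvalues the rooms act as a boundary potential that we can prescribe. Domains of this type are a classical tool in spectral theory; see \cite{CK} for a homogenisation result for the Neumann problem.

\begin{prop}\label{prop:rooms}
Let $\Omega\subset\R^2$ be smooth, bounded and simply connected, and let $\Lambda_1<\Lambda_2\le0$. Suppose that a smooth $u>0$ satisfies
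\[
D:=\frac{\fd_{\Lambda_1}[u]-\fd_{\Lambda_2}[u]}{\|u\|_\partial^2}>M.
\]
Then every neighbourhood of $\overline\Omega$ contains a smooth simply connected domain on which $\sigma_k^{(\Lambda_1)}-\sigma_k^{(\Lambda_2)}>M$ for some $k$.
\end{prop}

\begin{proof}
Let $U_j=\E_{\Lambda_j}u$. These functions are smooth and positive on $\overline\Omega$. Choose a constant $\lambda$ so large that $V:=\lambda-\partial_nU_1/u$ is positive on $\partial\Omega$. For $W\in H^1(\Omega)$, integration by parts gives
\begin{equation}\label{eq:gs}
\fa_{\Lambda_1}[W]+\int_{\partial\Omega}VW^2=\int_\Omega U_1^2\left|\nabla(W/U_1)\right|^2+\lambda\|W\|_\partial^2\ge\lambda\|W\|_\partial^2 .
\end{equation}
On the other hand,
\begin{equation}\label{eq:gs2}
\fd_{\Lambda_2}[u]+\int_{\partial\Omega}Vu^2=(\lambda-D)\|u\|_\partial^2,
\end{equation}
and in particular $\lambda>D$. Fix $\eta>0$ and then $\tau>0$ such that
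\[
\eta\max V<D-M,\qquad(1+\eta^{-1})\max V<\tau(\lambda-D).
\]

\emph{The domain.} Near $\partial\Omega$ we use coordinates $(s,y)$, where $s$ is arc length and $y$ is the signed distance, positive outside. For a large integer $N$, put $\eps=|\partial\Omega|/N$, $s_i=i\eps$ and $w_i=\eps^3V(s_i)$, $i=1,\dots,N$. Define the passages and the rooms by
\[
P_i=\left\{|s-s_i|<\tfrac{w_i}2,\ 0\le y\le\eps^2\right\},\qquad
R_i=\left\{|s-s_i|<\tfrac\eps4,\ \eps^2<y<\eps^2+\tau\eps\right\}.
\]
Then $\Omega_\eps=\Omega\cup\bigcup_i(P_i\cup R_i)$ is a simply connected, piecewise smooth Lipschitz domain. Where $|y|=O(\eps)$, the metric equals $ds^2+dy^2$ up to a factor $1+O(\eps)$. Below, $C$ does not depend on $\eps$ or $i$.

\emph{Upper bound at $\Lambda_2$.} Given $(c,c_1,\dots,c_N)\in\R^{N+1}$, let $W=cU_2$ in $\Omega$, let $W=c_i$ in $R_i$, and let $W$ be linear in $y$ in $P_i$. The energy of $W$ in $P_i\cup R_i$ equals
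\[
\eps V(s_i)\left(cu(s_i)-c_i\right)^2+O(\eps^2)\left(c^2+c_i^2\right).
\]
Use $(a-b)^2\le(1+\eta)a^2+(1+\eta^{-1})b^2$, sum over $i$, and apply \eqref{eq:gs2}. The total energy is then at most
\[
\left(\lambda-D+\eta\max V+o(1)\right)c^2\|u\|_\partial^2+\left((1+\eta^{-1})\max V+o(1)\right)\eps\sum_ic_i^2 .
\]
At the same time, $\int_{\partial\Omega_\eps}W^2\ge(1-o(1))c^2\|u\|_\partial^2+\tau\eps\sum_ic_i^2$. By the choice of $\eta$ and $\tau$,
\begin{equation}\label{eq:up}
\limsup_{\eps\to0}\sigma_{N+1}^{(\Lambda_2)}(\Omega_\eps)<\lambda-M.
\end{equation}

\emph{Lower bound at $\Lambda_1$.} Let $W\in H^1(\Omega_\eps)$ have mean zero on every $R_i$; this imposes $N$ linear conditions. Let $E=\int_{\Omega_\eps}(|\nabla W|^2-\Lambda_1W^2)$. Since $\Lambda_1<0$, we have $\int_{\partial\Omega}W^2\le CE$. Denote by $\mu_i$ and $\nu_i$ the means of $W$ over the ends $y=0$ and $y=\eps^2$ of $P_i$.

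On a rectangle $\Pi$ with sides comparable to $\eps$, the trace and Poincar\'e inequalities give
\[
\|W-\overline W\|_{L^p(\partial\Pi)}^2\le C\eps^{2/p}\int_\Pi|\nabla W|^2,\qquad p\in\{2,8\},
\]
where $\overline W$ is the mean over $\Pi$. By H\"older's inequality with $p=8$, the mean of $W-\overline W$ over a boundary interval of length $w_i$ has square at most $C\eps^{-1/2}\int_\Pi|\nabla W|^2$. Apply these bounds to $R_i$, and to $I_i\times(-\eps,0)\subset\Omega$ with $I_i=\{|s-s_i|<\eps/2\}$. Summing over $i$, we get
\begin{equation}\label{eq:small}
\sum_i\int_{\partial R_i}W^2\le C\eps E,\qquad
\eps\sum_i\nu_i^2+\sum_i\int_{I_i}\left(W(s,0)-\mu_i\right)^2ds\le C\eps^{1/2}E.
\end{equation}
In particular $\eps\sum_i\mu_i^2\le CE$.

By the Cauchy--Schwarz inequality, $\int_{P_i}|\nabla W|^2\ge(1-C\eps)\,\eps V(s_i)(\mu_i-\nu_i)^2$. Together with \eqref{eq:small} and the continuity of $V$, this gives
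\begin{equation}\label{eq:pot}
\int_{\partial\Omega}VW^2\le\sum_i\int_{P_i}|\nabla W|^2+o(1)E.
\end{equation}

It remains to treat the two long sides of $P_i$. The mean of $W$ over a cross-section of $P_i$ differs from $\mu_i$ by at most $C(\eps^2w_i^{-1}\int_{P_i}|\nabla W|^2)^{1/2}$. The values of $W$ at the ends of the cross-section differ from that mean by at most $(w_i\int|\partial_sW|^2ds)^{1/2}$. So the integral of $W^2$ over the long sides is at most $C(\eps^2\mu_i^2+\eps\int_{P_i}|\nabla W|^2)$. The sum of these terms is at most $C\eps E$.

Combining this with \eqref{eq:small}, \eqref{eq:gs} and \eqref{eq:pot}, we obtain
\[
\lambda\int_{\partial\Omega_\eps}W^2\le\lambda\int_{\partial\Omega}W^2+o(1)E\le(1+o(1))E.
\]
Hence $\liminf\sigma_{N+1}^{(\Lambda_1)}(\Omega_\eps)\ge\lambda$. By \eqref{eq:up}, the required inequality holds on $\Omega_\eps$ for small $\eps$, with $k=N+1$. By Lemma~\ref{lem:cont} it persists when the corners are rounded.
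\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sc}]
Let $\Omega$ be a smooth subdomain of the unit disk and let $A$ be its Dirichlet Laplacian, so that $A\ge1$. We have $\E_\Lambda u=A(A-\Lambda)^{-1}\E_0u$. By Green's formula and the spectral theorem,
\begin{equation}\label{eq:harm}
\fd_{\Lambda_1}[u]-\fd_{\Lambda_2}[u]=(\Lambda_2-\Lambda_1)\int_\Omega\E_{\Lambda_1}u\;\E_{\Lambda_2}u\ge\frac{(\Lambda_2-\Lambda_1)\,\|\E_0u\|_{L^2(\Omega)}^2}{(1-\Lambda_1)(1-\Lambda_2)} .
\end{equation}
For $\frac14\le\beta<\frac12$, the function
\[
U=\left(r^{-\beta}-r^\beta\right)\cos\beta\theta
\]
is positive and harmonic in the slit disk $\{0<r<1,\ |\theta|<\pi\}$. Let $\Omega$ be the sector $\{t<r<1-t,\ |\theta|<\pi-t\}$ with slightly rounded corners, and let $u=U|_{\partial\Omega}$. For small $t$, the norm $\|U\|_{L^2(\Omega)}$ is bounded below by an absolute positive constant. The two arcs contribute $O(t^{1-2\beta})$ to $\|u\|_\partial^2$, so
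\[
\limsup_{t\to0}\|u\|_\partial^2\le2\cos^2(\beta\pi)\int_0^1r^{-2\beta}dr\le\frac{\pi^2}2(1-2\beta).
\]
Take $\beta$ close to $\frac12$, and then $t$ small. By \eqref{eq:harm}, $D>M$, and Proposition~\ref{prop:rooms} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cvx}}

We begin with a body of revolution in $\R^3$ on which a violation can be traced by following one eigenvalue curve and then, at a crossing, changing to another. We then break the symmetry so that this crossing opens, while all other crossings on the way remain. The route becomes a single analytic branch. The use of transversality to control multiple eigenvalues follows Arnold \cite{Arnold} and Colin de Verdi\`ere \cite{CdV}; see \cite{Jammes} for the Steklov problem.

Write $\Lambda=-q^2$, and use cylindrical coordinates $(r,\theta,z)$. For $m\in\mathbb N$, let $G$ be the group generated by $\theta\mapsto-\theta$ and $S:(\theta,z)\mapsto(\theta+\pi/m,-z)$. On a $G$-invariant domain, let $\Sy$ be the symmetry class of functions that are even in $\theta$ and satisfy $W\circ S=-W$.

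Call a bounded domain \emph{axial} if it is convex and invariant under $z\mapsto-z$ and under rotations about the $z$-axis. On an axial domain, $\Sy$ splits into the classes
\[
\Sy_n=\left\{a(r,z)\cos(nm\theta):\ a(r,-z)=(-1)^{n+1}a(r,z)\right\},\qquad n\ge0.
\]
Let $\alpha_i(q)$, $\beta_i(q)$ and $\gamma_i(q)$ be the ordered eigenvalues in $\Sy_0$, $\Sy_1$ and $\bigoplus_{n\ge2}\Sy_n$, respectively. They are positive, and strictly increasing for $q\ge0$.

\begin{lemma}\label{lem:route}
There are $m,j\in\mathbb N$, numbers $0<q_0<Q$ and an axial domain for which
\begin{equation}\label{eq:route}
\begin{gathered}
\alpha_1(0)<\beta_j(0),\qquad\alpha_1(q_0)>\beta_j(q_0),\qquad\beta_j(Q)>\alpha_1(0)+Q,\\
\gamma_1>\beta_j\ \text{ on }[0,Q].
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
The function $h(k)=k/\cosh k$ has its only maximum at $\varkappa$, and $h(\varkappa)^2=\varkappa^2-1>\frac13$. Choose $k_1>\varkappa$ so close to $\varkappa$ that $k_1\tanh k_1<\sqrt3\,h(k_1)$. Then choose $\xi\in(h(k_1),h(\varkappa))$, and $k_0<\varkappa$ with $h(k_0)>\xi$. Put
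\[
k=k(q)=\sqrt{q^2+\xi^2},\qquad B(q)=k\tanh k,
\]
and define $q_0$ and $Q$ by $k(q_0)=k_0$ and $k(Q)=k_1$. Since $B^2-q^2=\xi^2-h(k)^2$,
\begin{equation}\label{eq:B}
B(q_0)<\min\{q_0,1\},\qquad Q<B(Q)<\sqrt3\,\xi.
\end{equation}
Fix $Z$ with $3/Z<\min\{B(0),B(Q)-Q\}$, and consider
\[
K=\left\{r<L,\ |z|<R(r)\right\},\qquad R(r)=1+Z(1-r/L),\qquad L=m/\xi,
\]
as $m\to\infty$. Its boundary consists of two cones, with area element $(1+o(1))\,r\,dr\,d\theta$, and of the rim $\{r=L,\ |z|<1\}$. In the zone $r>L-\sqrt L$ we have $R=1+o(1)$. The one-sided version of \eqref{eq:1d} shows that, for fixed $p>0$,
\begin{equation}\label{eq:rim}
\int_{L-\sqrt L}^L\left(f'^2+p^2f^2\right)r\,dr\ge(p-o(1))\,Lf(L)^2 .
\end{equation}
In view of \eqref{eq:B}, the lemma follows from four estimates.

(i) $\alpha_1(0)\le3/Z$. Indeed, the Rayleigh quotient of $W=z$ is at most $\int R\,r\,dr/\int R^2\,r\,dr$. By the Cauchy--Schwarz inequality, this is at most the reciprocal of the mean of $R$ over the disk, and that mean is $1+Z/3$.

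(ii) $\alpha_1(q_0)\ge\min\{q_0,1\}-o(1)$. Let $W$ be odd in $z$. On vertical segments use the odd version of \eqref{eq:1d}, with $p=q_0$ where $r<L-\sqrt L$ and with $p=0$ elsewhere. This controls the cones. In the outer zone the terms $(\partial_rW)^2+q_0^2W^2$ are still unused, and they control the rim by \eqref{eq:rim}.

(iii) For some $j$ independent of $m$, $\beta_j\to B$ uniformly on $[0,Q]$. Choose $j$ so that the $j$-th Steklov eigenvalue of $(0,1)\times(-1,1)$ exceeds $B(Q)$. Let $W\in\Sy_1$. The angular derivative contributes at least $\xi^2W^2$ to the energy density. In the region $r<L-1$, inequality \eqref{eq:1d} on vertical segments bounds the energy below by $B(q)-o(1)$ times the corresponding boundary integral. The meridian section of the region $r>L-1$ converges to the rectangle above, and $r/L\to1$ there. By Lemma~\ref{lem:cont}, the same bound holds in that region once $j-1$ linear conditions are imposed. So $\beta_j\ge B-o(1)$. For the reverse inequality, test with
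\[
\phi\left((L-r)/\sqrt L\right)\cosh(kz)\cos m\theta,
\]
where $\phi$ ranges over a fixed $j$-dimensional subspace of $C_c^\infty(0,1)$.

(iv) There is $c>0$ such that $\gamma_1\ge B+c$ on $[0,Q]$ for large $m$. Fix $\eta>0$ with $3\xi^2-\eta>B(Q)^2$. In $\bigoplus_{n\ge2}\Sy_n$ the angular derivative contributes at least $4\xi^2\int W^2$, and $q^2+4\xi^2=(k^2+\eta)+(3\xi^2-\eta)$. Use the first summand in \eqref{eq:1d} and the second in \eqref{eq:rim}. This gives
\[
\gamma_1(q)\ge\min\left\{B\left(\sqrt{q^2+\eta}\right),\sqrt{3\xi^2-\eta}\right\}-o(1).\qedhere
\]
\end{proof}

We fix $m$ and $j$ from now on. By Lemma~\ref{lem:cont}, the inequalities \eqref{eq:route} persist for nearby axial domains.

\medskip\noindent\textbf{Perturbation theory.}
For a positive $\psi\in C^1(\mathbb S^2)$, let $\Omega_\psi=\{t\psi(\omega)\omega:0\le t<1,\ \omega\in\mathbb S^2\}$. After a radial pull-back to the unit ball, the forms depend analytically on $(q,\psi)$. Let $\sigma$ be an eigenvalue of multiplicity $n$ in a symmetry class, with eigenfunctions $U_1,\dots,U_n$ orthonormal on the boundary. For nearby parameters that preserve the symmetry, the eigenvalues near $\sigma$ are those of a real symmetric $n\times n$ matrix $M(q,\psi)$, analytic in $(q,\psi)$. It is obtained by applying the Riesz projection to the $U_i$ and orthonormalising; see \cite[Chapters II and VII]{Kato}.

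If the boundary is $C^{1,1}$, the eigenfunctions belong to $W^{2,p}$ for every $p<\infty$ \cite[\S2.4.2]{Grisvard}. Hadamard's formula for the derivative in a direction $f\in C^1(\mathbb S^2)$ then reads
\begin{equation}\label{eq:had}
\begin{gathered}
\partial_fM_{il}=\int_{\partial\Omega_\psi}F[U_i,U_l]\,f(\omega)\,(\omega\cdot n)\,dS,\\
F[U,V]:=\nabla U\cdot\nabla V+\left(q^2-2\sigma^2-\sigma\mathcal H\right)UV.
\end{gathered}
\end{equation}

An eigenfunction cannot vanish on an open subset of the boundary. Otherwise its Cauchy data would vanish there, and its extension by zero would be an analytic solution. Consequently,
\begin{equation}\label{eq:ucp}
\text{a product of two eigenfunctions does not vanish identically on }\partial\Omega.
\end{equation}

We shall need the densities $F$ at different crossings to be linearly independent. This turns out to be automatic if the boundary is irregular enough. Call a $C^{1,1}$ boundary \emph{rough} if there is no non-empty open subset on which $\mathcal H$ agrees a.e.\ with a continuous function. The next proof uses a simple case of the regularity of free boundaries, in the spirit of \cite{KN}.

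\begin{lemma}\label{lem:indep}
Let $\partial\Omega$ be rough, let $\sigma_1,\dots,\sigma_N$ be distinct positive numbers, and let $q_1,\dots,q_N\in\R$. For each $i$, consider finite sums
\[
w_i=\sum_lc_{il}U_{il}V_{il},\qquad F_i=\sum_lc_{il}F[U_{il},V_{il}],
\]
where $U_{il}$ and $V_{il}$ are eigenfunctions with parameters $(q_i,\sigma_i)$. If $\sum_iF_i=0$ a.e.\ on $\partial\Omega$, then every $w_i$ vanishes on $\partial\Omega$.
\end{lemma}

\begin{proof}
Fix $\nu\in(0,1)$. All eigenfunctions belong to $C^{1,\nu}(\overline\Omega)$. So $\sum_iF_i$ is a continuous function minus $\mathcal H\sum_i\sigma_iw_i$, and roughness forces $\sum_i\sigma_iw_i=0$ on $\partial\Omega$.

Suppose that $w=\sum_i\sigma_i^nw_i$ vanishes on $\partial\Omega$ for some $n\ge1$. We show that $g=2\sum_i\sigma_i^{n+1}w_i$ vanishes there as well. The boundary conditions give $\partial_nw=g$. Moreover, $g\in C^{1,\nu}(\overline\Omega)$, $\Delta w\in C^\nu(\overline\Omega)$, and $w\in W^{2,p}(\Omega)$ for all $p<\infty$. The function $P=|\nabla w|^2\in H^1(\Omega)$ solves
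\[
\Delta P=2|\nabla^2w|^2-2(\Delta w)^2+2\Div\left(\Delta w\,\nabla w\right)\ \text{ in }\Omega,\qquad P=g^2\ \text{ on }\partial\Omega.
\]
The first two terms lie in every $L^p$, $p<\infty$. Using their Newtonian potential, we can write the whole right-hand side as the divergence of a $C^\nu(\overline\Omega)$ field. A Dirichlet problem with such a right-hand side, and with $C^{1,\nu}$ boundary and boundary data, has its solution in $C^{1,\nu}(\overline\Omega)$ \cite[Theorem 8.34]{GT}. Thus $P\in C^{1,\nu}(\overline\Omega)$.

Assume that $g(x)\ne0$ at some $x\in\partial\Omega$. Near $x$, the interior level sets of $w$ are graphs that converge in $C^1$ to $\partial\Omega$. Up to a fixed sign, their mean curvature is
\[
\Div\frac{\nabla w}{|\nabla w|}=\frac{\Delta w}{P^{1/2}}-\frac{\nabla w\cdot\nabla P}{2P^{3/2}},
\]
which is continuous up to the boundary. Passing to the limit in the weak form of the mean curvature equation, we find that $\mathcal H$ agrees a.e.\ with a continuous function near $x$. This contradicts roughness.

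By induction, $\sum_i\sigma_i^nw_i=0$ on $\partial\Omega$ for all $n\ge1$. The Vandermonde determinant of the $\sigma_i$ is non-zero, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:generic}
There is an axial domain with rough boundary that satisfies \eqref{eq:route} and has the following properties. For all $q$, the eigenvalues in $\Sy_0$ are simple, and so are those in $\Sy_1$. All zeros of the functions $\alpha_i-\beta_l$ are simple.
\end{lemma}

\begin{proof}
Approximate the domain of Lemma~\ref{lem:route} by a smooth axial domain with positive curvatures. Add to its radial function a small multiple of $\chi(\omega_3)$, where $\chi\in C^{1,1}[-1,1]$ is even and $\chi''$ has bounded variation and a dense set of jumps. Call the result $\psi$. Let $\mathcal X$ be the separable Banach space of $C^3$ functions on $\mathbb S^2$ with the axial symmetries. For $f$ in a small ball of $\mathcal X$, the domain $\Omega_{\psi+f}$ is axial and satisfies \eqref{eq:route}. Its boundary is rough, because $\mathcal H$ jumps across a dense set of parallels. We show that a residual set of these $f$ has the required properties.

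In \eqref{eq:had} with $f\in\mathcal X$, we may replace $F$ by its average over rotations, which is even in $z$ in the cases below. If $U=a\cos m\theta$ and $V=b\cos m\theta$, the average of $F[U,V]$ is $\frac12(F[U,V]+F[\tilde U,\tilde V])$, where $\tilde U=a\sin m\theta$ and $\tilde V=b\sin m\theta$ are again eigenfunctions. So Lemma~\ref{lem:indep} applies to averages, and the product corresponding to this one is $\frac12ab$.

Suppose that at some $(q,f)$ an eigenvalue has multiplicity $n\ge2$ in $\Sy_0$ or in $\Sy_1$. Let $a_1,a_2$ be the profiles of two orthonormal eigenfunctions. We claim that the differentials of $M_{11}-M_{22}$ and $M_{12}$ on $\mathcal X$ are independent. Otherwise Lemma~\ref{lem:indep} gives a non-trivial relation $c(a_1^2-a_2^2)+c'a_1a_2=0$ on the boundary. This quadratic form is a product of two real linear forms, which contradicts \eqref{eq:ucp}.

Hence the nearby $(q,f)$ at which this eigenvalue keeps multiplicity $n$ lie on a submanifold of codimension two in $\R\times\mathcal X$. Its projection to $\mathcal X$ is a Fredholm map of index $-1$. By the Sard--Smale theorem \cite{Smale}, the critical values of a smooth Fredholm map form a meagre set, so this projection has meagre image. By separability, countably many such submanifolds cover all multiple eigenvalues.

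Next, suppose that simple eigenvalues $\alpha_i$ and $\beta_l$ coincide, with normalised eigenfunctions $a$ and $\sqrt2\,b\cos m\theta$. We claim that the differential of $\alpha_i-\beta_l$ on $\mathcal X$ is non-zero. Otherwise the two averaged densities are equal, and Lemma~\ref{lem:indep} gives $a^2=b^2$ on the boundary. On an open part of the boundary we then have $b=\pm a\ne0$, and also $\nabla b=\pm\nabla a$ by the boundary condition. There the averaged densities differ by $m^2b^2/r^2\neq0$, a contradiction.

So $\{\alpha_i=\beta_l\}$ is locally a hypersurface in $\R\times\mathcal X$. The regular values of its projection to $\mathcal X$ are the $f$ for which the zeros in $q$ are simple. They form a residual set, again by the Sard--Smale theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cvx}]
Let $d=3$, and let $\Omega_\psi$ be given by Lemma~\ref{lem:generic}. The eigenvalues are even in $q$, so no $\alpha_i-\beta_l$ vanishes at $q=0$. After moving $Q$ slightly, none vanishes at $Q$ either. Let $s_0\in(0,q_0)$ be the first zero of $\alpha_1-\beta_j$, and define
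\[
p(q)=\begin{cases}\alpha_1(q),&0\le q\le s_0,\\ \beta_j(q),&s_0\le q\le Q.\end{cases}
\]
Then $p$ is strictly increasing, $p\le\beta_j<\gamma_1$, and $p(Q)-p(0)>Q$. Near $s_0$ we have $p=\min\{\alpha_1,\beta_j\}$.

The number $p(q)$ is a simple eigenvalue in $\Sy$, except at finitely many points $s_0,s_1,\dots,s_N\in(0,Q)$. At $s_i$ it is double, with eigenfunctions $U_i\in\Sy_0$ and $V_i\in\Sy_1$, and the two curves cross transversally. Let $M^i$ be the corresponding $2\times2$ matrix for $G$-invariant radial functions. It is diagonal whenever the domain is axial.

The densities $F[U_i,V_i]$ are $G$-invariant, and the numbers $p(s_i)$ are distinct. By Lemma~\ref{lem:indep} and \eqref{eq:ucp}, these densities are linearly independent. So by \eqref{eq:had} there are smooth $G$-invariant functions $f_0,\dots,f_N$ on $\mathbb S^2$ for which the matrix
\[
J=\left(\partial_{f_l}M^i_{12}(s_i,\psi)\right)_{i,l=0}^N
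\]
is invertible. This property, and the properties of $p$ listed above, are stable under $C^1$-small axial changes of $\psi$. We may therefore replace $\Omega_\psi$ by a smooth axial domain with positive curvatures; roughness is no longer needed.

For small $t\in\R^{N+1}$ put $\psi_t=\psi+\sum_lt_lf_l$. The domain $\Omega_{\psi_t}$ is smooth and $G$-invariant, and its curvatures are positive. By transversality, the equation $M^i_{11}=M^i_{22}$ has a unique solution $q=s_i(t)$ near $s_i$. Let $b_i(t)=M^i_{12}(s_i(t),\psi_t)$. Since $M^i_{12}(q,\psi)=0$ for all $q$, the map $t\mapsto(b_0,\dots,b_N)$ vanishes at the origin and has derivative $J$ there. By the inverse function theorem, there are arbitrarily small $t$ with
\[
b_0(t)\ne0,\qquad b_1(t)=\dots=b_N(t)=0.
\]

For such $t$, the two eigenvalues on a fixed small interval around $s_i$ are
\[
\tfrac12\operatorname{tr}M^i\pm\tfrac12\sqrt{\left(M^i_{11}-M^i_{22}\right)^2+4\left(M^i_{12}\right)^2}.
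\]
If $i\ge1$, the radicand is $(q-s_i(t))^2$ times a positive analytic function. The two analytic curves then cross, as they do for $t=0$. If $i=0$, the radicand is positive throughout the interval. The lower eigenvalue is then analytic, and it is close to $\min\{\alpha_1,\beta_j\}=p$. Away from the $s_i$, the simple eigenvalue $p$ has an analytic perturbation.

These pieces join into an analytic eigenvalue curve $p_t$ on $[0,Q]$, and $p_t\to p$ uniformly as $t\to0$. At $q=0$ it is simple in $\Sy$, hence analytic in $\Lambda$. So $p_t$ is part of an analytic branch of $\Omega_{\psi_t}$, and $p_t(Q)-p_t(0)>Q$ for small $t$. This settles the case $d=3$.

To raise the dimension by one, let $\sigma^{(\Lambda)}>0$ be a violating branch of a convex domain $\Omega$, and consider $\Omega\times(-L,L)$. For $\sigma>0$, let $\zeta(\sigma)\in(\frac\pi{2L},\frac\pi L)$ solve $-\zeta\tan\zeta L=\sigma$. The function $\zeta$ is analytic and decreasing. Multiplying eigenfunctions by $\cos\zeta z$ shows that $\sigma^{(\Lambda)}$ is an eigenvalue of the product at the parameter
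\[
\Lambda'=\Lambda+\zeta\left(\sigma^{(\Lambda)}\right)^2 .
\]
Here $d\Lambda'/d\Lambda\ge1$ and $0<\Lambda'-\Lambda<\pi^2/L^2$. We thus obtain a positive analytic branch of the product, defined for all $\Lambda'\le0$. It converges pointwise to the original branch as $L\to\infty$, so it violates Conjecture~\ref{A} for large $L$.
\end{proof}

\section{Generalisations and extensions}\label{sec:ext}
\subsection{Lipschitz domains}

For non-convex domains, \cite{GLPP} proves \eqref{eq:old} with a constant depending on the curvature of a $C^2$ boundary. A classical estimate for harmonic functions removes this regularity assumption and gives a bound of the same type as \eqref{eq:lip}.

\begin{prop}\label{prop:lipdom}
For every bounded Lipschitz domain $\Omega$ there is a constant $C_\Omega$ such that
\[
0\le\D_{\Lambda_1}-\D_{\Lambda_2}\le C_\Omega\left(\sqrt{-\Lambda_1}-\sqrt{-\Lambda_2}\right)I,\qquad\Lambda_1\le\Lambda_2\le0.
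\]
\end{prop}

\begin{proof}
By density we may assume that $u$ is Lipschitz. Let $U=\E_0u$. By Dahlberg's theorem \cite{Dahlberg}, the non-tangential maximal function of $U$ has $L^2(\partial\Omega)$ norm at most $C\|u\|_\partial$. Integrating in Lipschitz charts gives $\int_{\{\rho<t\}}U^2\le Ct\|u\|_\partial^2$ for all $t>0$.

Let $q>0$ and $w=(1-q\rho)_+$. Since $U$ is harmonic and $w^2U-U\in H_0^1(\Omega)$, we have $\int|\nabla(wU)|^2=\fd_0[u]+\int|\nabla w|^2U^2$. Therefore
\[
\phi(q^2):=\fd_{-q^2}[u]-\fd_0[u]\le\int_\Omega\left(|\nabla w|^2+q^2w^2\right)U^2\le2Cq\|u\|_\partial^2 .
\]
The function $\phi$ is concave, being a minimum of affine functions, and $\phi(0)=0$. For $q_1>q_2\ge0$ it follows that
\[
\phi(q_1^2)-\phi(q_2^2)\le\left(1-q_2^2/q_1^2\right)\phi(q_1^2)\le4C(q_1-q_2)\|u\|_\partial^2.\qedhere
\]
\end{proof}

As in Corollary~\ref{cor:lip}, it follows that Conjecture~\ref{A} holds on every Lipschitz domain up to the factor $C_\Omega$. By Theorem~\ref{thm:sc}, this factor is unbounded on the class of smooth simply connected planar domains.

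\subsection{Riemannian manifolds}

The proof of \eqref{eq:main} uses only the identity $|\nabla\rho|=1$ and inequality \eqref{eq:rho}. Both hold on a compact Riemannian manifold with non-negative Ricci curvature and smooth weakly mean-convex boundary; see \cite[\S5.2]{GLPP}. The inequalities of Theorem~\ref{thm:main} and Corollary~\ref{cor:lip} are therefore valid on such manifolds, with the same constants.

\end{document}
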